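# The Exact Competitive Ratio of Online Resource Allocation under Horizon Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Requests are i.i.d. from an unknown distribution, and their number is known only to lie in $[\tau_1,\tau_2]$. Put $R=\tau_2/\tau_1$ and $L=\ln R$. Balseiro, Kroer and Kumar placed the optimal asymptotic competitive ratio between $1/(1+L)$ and $e\ln L/L$, and asked to close the gap. We determine the optimal ratio for every $R$, as the value of an explicit finite-dimensional program. It equals $(1+R^{-1/2})/2$ for $R\le 64$, and it is $(\ln L+\ln\ln L+2+o(1))/L$ as $R\to\infty$. Our algorithm learns its spending schedule from the requests. We also solve in closed form the linear program that gave the best previous guarantee, and show that this guarantee is suboptimal for every $R>1$.

## 1. Introduction

### 1.1 Model

We use the model of Balseiro, Kroer and Kumar [1]. There are $m$ resources with budget vector $B$. Request $i$ is a triple $(f_i,b_i,\mathcal X_i)$, drawn i.i.d. from an unknown distribution $\mathcal P$. After seeing it, the algorithm picks $x_i\in\mathcal X_i$, earns $f_i(x_i)\in[0,\bar f]$ and consumes $b_i(x_i)\in[0,\bar b]^m$. Total consumption may never exceed $B$.

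We have $0\in\mathcal X_i$, $b_i(0)=0$ and $B_j\ge\bar b$. No convexity is assumed. As in [1], a maximizer of $f_i(x)-\mu\cdot b_i(x)$ is available for each $\mu\ge0$.

The horizon $T$ is an unknown integer in a known window $[\tau_1,\tau_2]$ with integer endpoints. Let $\mathrm{ALG}_T$ be the reward of the algorithm and $\mathrm{OPT}_T$ the hindsight optimum. The competitive ratio is the worst value of $\mathbb E\,\mathrm{ALG}_T/\mathbb E\,\mathrm{OPT}_T$ over $T$ and $\mathcal P$. Write
$$R=\tau_2/\tau_1>1,\qquad L=\ln R,\qquad \rho=B/\tau_1 .$$
As in [1], "asymptotic" means that $\tau_1\to\infty$ with $R,\rho,\bar f,\bar b$ fixed, and $\mathbb E\,\mathrm{OPT}_T\ge\kappa T$ for a fixed $\kappa>0$.

### 1.2 Previous results

To my knowledge, the best bounds for this problem are those of [1].

- **Algorithms.** Dual mirror descent [2] with a sequence of target consumptions fixed in advance achieves the asymptotic ratio $1/(1+L)$. Optimizing the sequence improves the guarantee to the value $\mathrm{LP}(\tau_1,\tau_2)$ of a linear program, which [1] evaluates numerically.
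- **Impossibility.** No algorithm asymptotically beats $\inf_{0<r<1}\big(1+(1-r)^{1/r}L\big)^{-r}$. For $R>e^e$, this is at most $e\ln L/L$.

For example, at $R=10$ these results leave the interval from about $0.54$ to about $0.78$. Closing the gap is posed as an open problem in [1].

Other work on uncertain horizons treats different problems: single-unit prophet inequalities or perishable supply [3, 4], fluid relaxations under a known demand distribution [5, 6], and increasing returns [7].

### 1.3 New results

A **chain of length** $n\ge0$ consists of numbers
$$1\le t_0<\dots<t_n\le R,\qquad 0<q_0\le\dots\le q_n .$$
With $t_{-1}=0$, put
$$G=\sum_{k=1}^n\Big(1-\frac{t_{k-1}}{t_k}\Big)\Big(1-\frac{q_{k-1}}{q_k}\Big),\qquad
W=\sum_{0\le k<j\le n}\frac{(t_k-t_{k-1})(q_j-q_{j-1})}{q_k\,t_j}.$$
Define
$$c^*(R)=\inf_{\text{chains}}\ \frac{1+W}{1+W+G}.\tag{1}$$
We show in Proposition 6 that chains of length at most $4+2L$ suffice, so (1) is finite-dimensional.

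**Theorem 1 (the optimal ratio).** Let $M=R\bar f/\min_j\rho_j$ and $D=\sqrt m\,\max\{\bar b,\|\rho\|_\infty\}$.

(a) There are an absolute constant $C$ and an online algorithm such that, for every $\mathcal P$ and every $T\in[\tau_1,\tau_2]$,
$$\mathbb E\,\mathrm{ALG}_T\ \ge\ c^*(R)\,\mathbb E\,\mathrm{OPT}_T-CMD\Big(\sqrt{\tau_2}+\frac{T}{\sqrt{\tau_1}}\Big).$$

(b) For every $\varepsilon>0$ there is a deterministic one-resource request, depending only on $R$ and $\varepsilon$, with the following property. When $B=\tau_1$, every randomized online algorithm has competitive ratio at most $(1+1/\tau_1)(c^*(R)+\varepsilon)$, even if it knows the request.

Thus the optimal asymptotic competitive ratio is exactly $c^*(R)$. The error in the ratio in (a) is $O(\tau_1^{-1/2})$, the same rate as in [1].

**Theorem 2 (its value).**

(a) For $1<R\le64$,
$$c^*(R)=\frac12\Big(1+\frac1{\sqrt R}\Big).$$

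(b) For every $R>1$,
$$\frac1{c^*(R)}\ \le\ 1+\max_{n\ge1}\frac{n\,(1-R^{-1/n})}{\big(1+\sqrt{nR^{-1/n}}\big)^2}.$$

(c) For large $R$, let $\ell>1$ solve $e^\ell=\ell L$. As $R\to\infty$,
$$\frac1{c^*(R)}=1+\frac{\ell L}{(\ell+1)^2}+O(\ell^{-2}),\qquad\text{and hence}\qquad c^*(R)=\frac{\ln L+\ln\ln L+2+o(1)}{L}.$$

**Theorem 3 (the previous guarantee).** Let
$$c_{\rm fix}(R)=\min_{n\ge1}\frac{1+nR^{-1/n}}{n+1}.$$
Then $c_{\rm fix}(R)\le \mathrm{LP}(\tau_1,\tau_2)\le(1+1/\tau_1)\,c_{\rm fix}(R)$. Moreover, $c_{\rm fix}(R)<c^*(R)$ for every $R>1$, and $c_{\rm fix}(R)=(\ln L+1+o(1))/L$ as $R\to\infty$.

| $R$ | closed-form guarantee of [1] | LP guarantee of [1] | optimal ratio |
|---|---|---|---|
| 2 | 0.591 | 0.750 | **0.854** |
| 4 | 0.419 | 0.625 | **0.750** |
| 10 | 0.303 | 0.544 | **0.658** |
| 64 | 0.194 | 0.417 | **0.5625** |

**Method.** We summarize $\mathcal P$ by a concave curve that gives reward as a function of spending rate. For each curve, we consider the schedule that spends just enough to remain $c$-competitive. This schedule was used for power functions in the impossibility proof of [1].

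The main new step is Lemma 5. It extracts from this schedule, for an arbitrary curve, a chain that bounds its total cost. Chains also define hard instances, so the upper and lower bounds coincide. We then learn the curve online and follow the resulting schedule by dual descent as in [1, 2]. Unlike the algorithm of [1], ours solves empirical dual problems to find its targets.

## 2. The fluid problem

A **curve** is a continuous, concave, nondecreasing function $\varphi:[0,1]\to\mathbb R_+$ with $\varphi(0)=0$. Write $\varphi^{-1}(z)=\min\{y:\varphi(y)\ge z\}$ for $0\le z\le\varphi(1)$.

A **schedule** is a measurable function $\lambda:[0,R]\to[0,1]$ with $\int_0^R\lambda\le1$. It is **$c$-competitive for $\varphi$** if
$$\int_0^t\varphi(\lambda(u))\,du\ \ge\ c\,t\,\varphi(1/t)\qquad\text{for all }t\in[1,R].$$

### 2.1 The curve of a chain

Given a chain, put
$$\Delta_k=t_k-t_{k-1},\qquad y_k=1/t_k,\qquad y_{n+1}=0,\qquad a_k=\sum_{j>k}(q_j-q_{j-1})\,y_j .$$
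Then $W=\sum_k a_k\Delta_k/q_k$.

Consider the lines $y\mapsto a_k+q_ky$. Line $n$ passes through the origin, and lines $k-1$ and $k$ meet at $y_k$. Therefore
$$\psi(y)=\min_k\,(a_k+q_ky)$$
is a curve that equals line $k$ on $[y_{k+1},y_k]$.

Put $F_k=t_k\psi(y_k)=a_kt_k+q_k$ and $F_{-1}=0$. Then $F_0=a_0\Delta_0+q_0$. For $k\ge1$ we also have $F_k=a_{k-1}t_k+q_{k-1}$, so
$$F_k-F_{k-1}=a_{k-1}\Delta_k=a_k\Delta_k+(q_k-q_{k-1})\Big(1-\frac{t_{k-1}}{t_k}\Big).$$
Dividing by $q_k$ and summing gives
$$\sum_{k=0}^n\frac{F_k-F_{k-1}}{q_k}=1+W+G.\tag{2}$$

**Lemma 4.** If a schedule is $c$-competitive for the curve $\psi$ of a chain, then $c\le(1+W)/(1+W+G)$.

*Proof.* Let $A_k=\int_0^{t_k}\psi(\lambda)$ and $A_{-1}=0$. Since $\psi(y)\le a_k+q_ky$ for all $y$,
$$\sum_k\frac{A_k-A_{k-1}}{q_k}\le W+\int_0^R\lambda\le W+1 .$$
With the convention $1/q_{n+1}=0$, the left side equals $\sum_kA_k(1/q_k-1/q_{k+1})$. The coefficients are nonnegative and $A_k\ge cF_k$. By (2), the left side is therefore at least $c(1+W+G)$. ∎

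### 2.2 Chains are the only obstruction

Fix a curve $\varphi$ and $c\in(0,1)$. The function $F(t)=t\varphi(1/t)$ is continuous, concave and nondecreasing on $[1,\infty)$. For $t'\ge t$ we have $F(t')\le t'\varphi(1/t)$, so its right derivative satisfies $0\le F'_+(t)\le\varphi(1/t)$. Define
$$v(t)=\begin{cases}\varphi(1),&0\le t\le1,\\ F'_+(t),&1<t\le R,\end{cases}\qquad\qquad \lambda(t)=\varphi^{-1}\big(c\,v(t)\big).\tag{3}$$
The function $\lambda$ is nonincreasing and is constant on $[0,1]$. It satisfies
$$\int_0^t\varphi(\lambda)=cF(t)\qquad(1\le t\le R).\tag{4}$$
Using $\varphi(cy)\ge c\varphi(y)$, we also get
$$\varphi(\lambda(t))\le c\,\varphi\Big(\frac1{\max\{1,t\}}\Big),\qquad \lambda(t)\le\frac c{\max\{1,t\}}.\tag{5}$$

**Lemma 5.** There is a chain of length $n\le L/\ln(1/c)$ such that the function (3) satisfies
$$\int_0^R\lambda\ \le\ c\,(1+W+G)-W .$$

*Proof.* If $\varphi\equiv0$, then $\lambda\equiv0$ and a chain of length $0$ works. Otherwise $\varphi(y)>0$ for all $y>0$.

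*The times.* Start from $u_0=R$. Given $u_j$, stop if $\lambda(0)\le1/u_j$. Otherwise set
$$u_{j+1}=\sup\{t:\lambda(t)>1/u_j\}.$$
We have $u_{j+1}\ge1$ because $\lambda$ is constant on $[0,1]$, and $u_{j+1}\le cu_j$ by (5). So the process stops at some $u_n$ with $n\le L/\ln(1/c)$.

Put $t_k=u_{n-k}$, $y_k=1/t_k$ and $y_{n+1}=0$. We claim that
$$y_{k+1}\le\lambda(t)\le y_k\qquad\text{for }t_{k-1}<t<t_k,\quad 0\le k\le n.\tag{6}$$
The upper bound follows from the stopping rule when $k=0$, and from the definition of $t_{k-1}$ when $k\ge1$. The lower bound is trivial when $k=n$. When $k<n$, it follows from the definition of $t_k$ and the monotonicity of $\lambda$.

*The slopes.* Let $q_k$ be the slope of the chord of $\varphi$ over $[y_{k+1},y_k]$. By concavity, $q_0\le\dots\le q_n$. Letting $t\uparrow t_0$ in (5) and (6) gives $\varphi(y_1)\le c\,\varphi(y_0)<\varphi(y_0)$. Hence $q_0>0$, and we have a chain.

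The last chord passes through the origin, and consecutive chords meet at the points $y_k$. So the chords are exactly the lines $a_k+q_ky$ of §2.1, and $F_k=F(t_k)$ for $0\le k\le n$.

*The cost.* By (6) and concavity, $\varphi(\lambda(t))\ge a_k+q_k\lambda(t)$ on $(t_{k-1},t_k)$. Integrating and using (4),
$$\int_{t_{k-1}}^{t_k}\lambda\ \le\ \frac{c\,(F_k-F_{k-1})-a_k\Delta_k}{q_k}.$$
Sum over $k$ and apply (2). ∎

**Proposition 6.** For every curve $\varphi$, the function (3) with $c=c^*(R)$ is a $c^*(R)$-competitive schedule. The infimum in (1) may be restricted to chains of length at most $4+2L$.

*Proof.* Let $c'$ be the restricted infimum. Every chain has $G\le\sum_{k\ge1}\ln(t_k/t_{k-1})\le L$, so $c'\ge c^*(R)\ge1/(1+L)>0$.

The chain $t=(1,R)$, $q=(1,1+\sqrt R)$ has $W=R^{-1/2}$ and $G=1-R^{-1/2}$. Hence
$$c^*(R)\le c'\le\tfrac12\big(1+R^{-1/2}\big)<1.\tag{7}$$
It follows that
$$\ln(1/c')\ge1-c'\ge\tfrac12\big(1-e^{-L/2}\big)\ge \frac{L}{4+2L}.$$

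Apply Lemma 5 with $c=c'$. The resulting chain has length at most $4+2L$, so $c'(1+W+G)\le1+W$. Thus $\int_0^R\lambda\le1$, and by (4) every curve has a $c'$-competitive schedule. Lemma 4, applied to every chain, now gives $c'\le c^*(R)$. ∎

### 2.3 Discrete plans

Write $c^*=c^*(R)$. For a curve $\varphi$, define its **plan** by
$$\Lambda_i(\varphi)=\begin{cases}\varphi^{-1}\big(c^*\varphi(1)\big),&1\le i\le\tau_1,\\[2pt]
\varphi^{-1}\Big(c^*\big[\,i\,\varphi(\tfrac{\tau_1}{i})-(i-1)\,\varphi(\tfrac{\tau_1}{i-1})\big]\Big),&\tau_1<i\le\tau_2 .\end{cases}$$
Let $\lambda$ be the schedule of Proposition 6. The argument of $\varphi^{-1}$ above is the average of $\varphi(\lambda)$ over $[\frac{i-1}{\tau_1},\frac i{\tau_1}]$. By Jensen's inequality, $\Lambda_i(\varphi)$ is at most the average of $\lambda$ over that interval. Therefore
$$\sum_{i\le\tau_2}\Lambda_i(\varphi)\le\tau_1,\qquad \sum_{i\le T}\varphi\big(\Lambda_i(\varphi)\big)=c^*\,T\varphi(\tau_1/T)\quad(\tau_1\le T\le\tau_2).\tag{8}$$

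## 3. Proof of Theorem 1

### 3.1 The curve of a request distribution

For a request $(f,b,\mathcal X)$ and $\mu\in\mathbb R^m_+$, let
$$f^*(\mu)=\max_{x\in\mathcal X}\{f(x)-\mu\cdot b(x)\}\in[0,\bar f].$$
Define
$$V(y)=\inf_{\mu\ge0}\big\{\mathbb E_{\mathcal P}f^*(\mu)+y\,\mu\cdot\rho\big\}.$$
This function is concave and nondecreasing, with values in $[0,\bar f]$. The **curve of $\mathcal P$** is
$$\varphi(y)=\min\{V(y),\ yR\,V(1/R)\}.$$
By concavity, it is linear on $[0,1/R]$ and equals $V$ on $[1/R,1]$. It is a curve, and
$$\varphi(y)\le V(y),\qquad \varphi(y)\le R\bar f\,y.\tag{9}$$
For every $\mu\ge0$, weak duality gives $\mathrm{OPT}_T\le\sum_{i\le T}f_i^*(\mu)+\mu\cdot B$. Hence
$$\mathbb E\,\mathrm{OPT}_T\le T\varphi(\tau_1/T).\tag{10}$$

### 3.2 The algorithm

For $2\le s\le\tau_1$, let $\hat\varphi_s$ be the curve of the empirical distribution of the first $s-1$ requests. Let $\hat\varphi_1\equiv0$. Set $\mu_1=0$ and $\eta=M/(D\sqrt{\tau_2})$. In round $i$:

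1. Set the target rate
$$\lambda_i=\begin{cases}\Lambda_1(\hat\varphi_i),&i\le\tau_1,\\[2pt] \dfrac1{\tau_1}\displaystyle\sum_{s=1}^{\tau_1}\Lambda_i(\hat\varphi_s),&i>\tau_1.\end{cases}$$
2. Observe the request and compute $\tilde x_i\in\arg\max_x\{f_i(x)-\mu_i\cdot b_i(x)\}$. Play $\tilde x_i$ if the remaining budget allows it, and play $0$ otherwise.
3. Put $g_i=\lambda_i\rho-b_i(\tilde x_i)$ and $\mu_{i+1}=(\mu_i-\eta g_i)^+$.

Both $\lambda_i$ and $\mu_i$ depend only on the first $i-1$ requests. Because step 1 averages whole plans, the analysis needs no stability of $\Lambda$ under estimation errors. Below, $C_1,C_2,C_3$ are absolute constants.

**Lemma 7 (learning).** We always have $\sum_{i\le\tau_2}\lambda_i\le\tau_1$. For $T\in[\tau_1,\tau_2]$,
$$\mathbb E\sum_{i\le T}\varphi(\lambda_i)\ \ge\ c^*T\varphi(\tau_1/T)-C_1MD\,T/\sqrt{\tau_1}.$$

*Proof.* Each plan is constant on its first $\tau_1$ rounds. So by (8),
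$$\sum_{i\le\tau_2}\lambda_i=\frac1{\tau_1}\sum_{s=1}^{\tau_1}\sum_{i\le\tau_2}\Lambda_i(\hat\varphi_s)\le\tau_1 .$$
Let $\delta_s=\|\hat\varphi_s-\varphi\|_\infty$. Use the same constancy for $i\le\tau_1$, the concavity of $\varphi$ for $i>\tau_1$, and then (8) for $\hat\varphi_s$. This gives
$$\sum_{i\le T}\varphi(\lambda_i)\ \ge\ \frac1{\tau_1}\sum_{s=1}^{\tau_1}\sum_{i\le T}\varphi\big(\Lambda_i(\hat\varphi_s)\big)\ \ge\ c^*T\varphi(\tau_1/T)-\frac{2T}{\tau_1}\sum_{s=1}^{\tau_1}\delta_s .$$
It remains to show that $\mathbb E\,\delta_s\le C_2MD/\sqrt s$. For $s=1$ we have $\delta_1\le\bar f\le MD$.

Let $N=s-1\ge1$ and $\mathcal M=\{\mu\ge0:\|\mu\|_1\le M\}$. If $y\ge1/R$ and $\mu\ge0$ lies outside $\mathcal M$, then $y\,\mu\cdot\rho>\bar f$. So for such $y$, the infimum defining $V(y)$ may be restricted to $\mathcal M$, whatever the distribution. Both curves are linear below $1/R$. Hence
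$$\delta_s\le\sup_{\mu\in\mathcal M}|Z_\mu|,\qquad Z_\mu=\frac1N\sum_{i\le N}f_i^*(\mu)-\mathbb Ef^*(\mu).$$

Each $f_i^*$ is $\bar b$-Lipschitz in the $\ell_1$ norm. By Hoeffding's inequality, $Z_\mu-Z_{\mu'}$ is sub-Gaussian with parameter $\bar b\|\mu-\mu'\|_1/\sqrt N$. For $\epsilon\le M$, the set $\mathcal M$ is covered by at most $(3M/\epsilon)^m$ balls of $\ell_1$-radius $\epsilon$, and for larger $\epsilon$ by one ball. Dudley's entropy-integral inequality [8, §8.1] gives
$$\mathbb E\sup_{\mu\in\mathcal M}|Z_\mu-Z_0|\le\frac{C_3\bar b}{\sqrt N}\int_0^M\sqrt{m\ln(3M/\epsilon)}\,d\epsilon=O\Big(\frac{MD}{\sqrt N}\Big).$$
Finally, $\mathbb E|Z_0|\le\bar f/\sqrt N\le MD/\sqrt N$. ∎

The next lemma adapts the analysis of [1, 2] to targets that depend on the past.

**Lemma 8 (tracking).** $\ \mathbb E\,\mathrm{ALG}_T\ge\mathbb E\sum_{i\le T}\varphi(\lambda_i)-2MD\sqrt{\tau_2}$.

*Proof.* Let $\zeta$ be the first round after which some resource has less than $\bar b$ left. Set $\zeta=T$ if this does not happen before round $T$. For $i\le\zeta$ the algorithm plays $\tilde x_i$, so
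$$f_i(x_i)=f_i^*(\mu_i)+\lambda_i\,\mu_i\cdot\rho-\mu_i\cdot g_i .$$
The event $\{i\le\zeta\}$ is determined by the first $i-1$ requests. Conditioning on these requests and using (9),
$$\mathbb E\,\mathrm{ALG}_T\ge\mathbb E\sum_{i\le\zeta}\varphi(\lambda_i)-\mathbb E\sum_{i\le\zeta}\mu_i\cdot g_i .\tag{11}$$

We have $\|g_i\|_2\le D$. For every $\mu\ge0$, the update therefore satisfies
$$\|\mu_{i+1}-\mu\|_2^2\le\|\mu_i-\mu\|_2^2-2\eta\,(\mu_i-\mu)\cdot g_i+\eta^2D^2 .$$
Summing, on every sample path and for every $\mu\in\mathcal M$,
$$\sum_{i\le\zeta}\mu_i\cdot g_i\le\sum_{i\le\zeta}\mu\cdot g_i+MD\sqrt{\tau_2}.\tag{12}$$

If $\zeta=T$, take $\mu=0$. Otherwise, more than $\tau_1\rho_j-\bar b$ units of some resource $j$ have been consumed, and we take $\mu=(R\bar f/\rho_j)e_j$. By $\sum_{i\le\tau_2}\lambda_i\le\tau_1$ and (9),
$$\sum_{i\le\zeta}\mu\cdot g_i\le R\bar f\Big(\sum_{i\le\zeta}\lambda_i-\tau_1\Big)+M\bar b\le-\sum_{\zeta<i\le T}\varphi(\lambda_i)+M\bar b .$$
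In both cases, substitute into (12) and (11), and use $\bar b\le D$. ∎

Lemmas 7 and 8, together with (10), prove Theorem 1(a).

### 3.3 The matching impossibility result

Choose a chain with $(1+W)/(1+W+G)\le c^*+\varepsilon$, and let $\psi$ be its curve. Let every request have $\mathcal X=[0,1]$, $f=\psi$ and $b(x)=x$, and let $B=\tau_1$. By concavity, $\mathrm{OPT}_T=T\psi(\tau_1/T)$.

Suppose an algorithm has competitive ratio $c$ on this instance. Its actions do not depend on $T$, so $\lambda(t)=\mathbb E\,x_{\lceil t\tau_1\rceil}$ defines a schedule. For $t\in[1,R]$ and $T=\lfloor t\tau_1\rfloor$, Jensen's inequality gives
$$\int_0^t\psi(\lambda)\ \ge\ \frac{\mathbb E\,\mathrm{ALG}_T}{\tau_1}\ \ge\ c\,\frac T{\tau_1}\,\psi(\tau_1/T)\ \ge\ \frac{c\,\tau_1}{\tau_1+1}\;t\,\psi(1/t).$$
Lemma 4 now gives $c\le(1+1/\tau_1)(c^*+\varepsilon)$. This proves Theorem 1(b). ∎

## 4. Proof of Theorem 2

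Put
$$\Theta=\frac1{c^*(R)}-1=\sup_{\text{chains}}\frac G{1+W}.$$
For a chain and $1\le k\le n$, let $r_k=t_{k-1}/t_k$ and $s_k=q_{k-1}/q_k$. Then $\prod_k r_k\ge1/R$ and $G=\sum_k(1-r_k)(1-s_k)$. Since the $q_k$ are nondecreasing,
$$W=\sum_{j=1}^n\frac{q_j-q_{j-1}}{t_j}\sum_{k<j}\frac{\Delta_k}{q_k}\ \ge\ \sum_{j=1}^n r_j\Big(\frac1{s_j}-1\Big).\tag{13}$$

Fix $\theta>0$ and define, for $0<r\le1$,
$$h(r)=\Big(\big(\sqrt{1-r}-\sqrt{\theta r}\,\big)^+\Big)^2 .$$
This function is nonincreasing. It is positive exactly when $r<\bar r:=1/(1+\theta)$. For all $r,s\in(0,1]$,
$$(1-r)(1-s)-\theta r(1/s-1)\le h(r).$$
Indeed, for $r<\bar r$ this is the AM–GM inequality applied to $(1-r)s+\theta r/s$. For $r\ge\bar r$, the left side equals $(1-s)(1-r-\theta r/s)\le0$.

With (13), this gives $G-\theta W\le\sum_k h(r_k)$. We obtain the following criterion:
$$\text{if }\ \sum_k h(r_k)\le\theta\ \text{ whenever }\ \prod_k r_k\ge1/R,\ \text{ then }\ \Theta\le\theta.\tag{14}$$

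**Lemma 9.** Let $r,r'\in(0,1]$ and $p=\sqrt{rr'}$. Then
$$h(r)+h(r')\le\max\{2h(p),\,h(p^2)\}.$$
The inequality is strict if $r\ne r'$ and both $h(r)$ and $h(r')$ are positive.

*Proof.* If one of the two terms vanishes, use monotonicity. Otherwise $r,r'<\bar r$.

The unordered pairs with product $p^2$ and both entries at most $\bar r$ are parametrized by their sum $\sigma\in[2p,\ \bar r+p^2/\bar r]$. On this interval,
$$h(r)+h(r')=2-(1-\theta)\sigma-2\sqrt{\theta\,\Psi(\sigma)},$$
where
$$\Psi(\sigma)=\Big(\sqrt{r(1-r)}+\sqrt{r'(1-r')}\Big)^2=\sigma-\sigma^2+2p^2+2p\sqrt{1-\sigma+p^2}.$$
The function $\Psi$ is positive and strictly concave. So $h(r)+h(r')$ is strictly convex in $\sigma$. Its values at the endpoints are $2h(p)$ and $h(p^2/\bar r)\le h(p^2)$. A pair of distinct entries below $\bar r$ corresponds to an interior point, which gives strictness. ∎

**Proof of (a).** Take $\theta=(1-R^{-1/2})/(1+R^{-1/2})$. Direct substitution gives $h(1/R)=\theta$.

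We claim that $2h(p)\le h(p^2)$ for $R^{-1/2}\le p\le1$. It suffices to show that $\sqrt2\,(\sqrt{1-p}-\sqrt{\theta p})\le\sqrt{1-p^2}-p\sqrt\theta$, that is,
$$\sqrt{1-p}\,\big(\sqrt2-\sqrt{1+p}\big)\le\sqrt\theta\,\big(\sqrt{2p}-p\big).$$
Since $\theta\ge(1-p)/(1+p)$, it is enough that
$$\sqrt{1+p}\,\big(\sqrt2-\sqrt{1+p}\big)\le\sqrt{2p}-p .$$
This is equivalent to $\sqrt{1+p}-\sqrt p\le1/\sqrt2$, which holds exactly when $p\ge1/8$. As $R\le64$, the claim follows.

By Lemma 9, $h(r)+h(r')\le h(rr')$ whenever $rr'\ge1/R$. By induction,
$$\sum_kh(r_k)\le h\Big(\prod_k r_k\Big)\le h(1/R)=\theta .$$
So (14) gives $c^*\ge1/(1+\theta)=(1+R^{-1/2})/2$. The reverse inequality is (7). ∎

Some restriction on $R$ is necessary in (a). For $R=100$, the chain $t=(1,10,100)$, $q=(1,3,9)$ has $G=1.2$ and $W=0.44$. Hence $c^*(100)\le6/11<0.55$.

**Proof of (b).** Let $\theta$ be the maximum in (b). It exists because the terms are positive and tend to $0$. Rearranging its definition gives
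$$n\,h(R^{-1/n})\le\theta\qquad\text{for all }n\ge1.$$

For a fixed number of variables, maximize $\sum_k h(r_k)$ over the compact set $\{0<r_k\le1,\ \prod_k r_k\ge1/R\}$. At a maximizer, all coordinates with $h(r_k)>0$ are equal. Otherwise, by Lemma 9, we could improve an unequal pair by replacing it with $(p,p)$ or $(p^2,1)$.

If there are $n\ge1$ such coordinates, their common value is at least $R^{-1/n}$. So the sum is at most $n\,h(R^{-1/n})\le\theta$. Now apply (14). ∎

**Proof of (c).** Let $H(u)=\sqrt{u/L}+e^{-u/2}$. For $u=L/n$ and $r=R^{-1/n}=e^{-u}$,
$$\frac n{(1+\sqrt{nr})^2}=H(u)^{-2}.\tag{15}$$

*Upper bound on $\Theta$.* The derivative $H'(u)$ has the sign of $e^u-uL$. So for $L>e$, the function $H$ rises from $H(0)=1$, falls until $u=\ell$, and then rises. We have $H(\ell)=(\ell+1)/\sqrt{\ell L}\to0$, so $\ell$ is the global minimizer for large $L$. Part (b) then gives
$$\Theta\le H(\ell)^{-2}=\frac{\ell L}{(\ell+1)^2}.$$

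*Lower bound on $\Theta$.* Take
$$n=\lceil L/\ell\rceil,\qquad u=L/n,\qquad r=e^{-u},\qquad s=\frac{\sqrt{nr}}{1+\sqrt{nr}} .$$
Then $0\le\ell-u\le\ell^2/L$. Since $\ell\sim\ln L$, we get $r\sim1/(\ell L)$, $\sqrt{nr}\sim1/\ell$ and $r/s\sim1/L$.

Consider the chain $t_k=r^{-k}$, $q_k=s^{-k}$ for $0\le k\le n$. It has $G=n(1-r)/(1+\sqrt{nr})$. Using $\Delta_k/q_k\le(s/r)^k$ in the identity in (13),
$$W\le\frac{nr(1/s-1)}{1-r/s}=\frac{\sqrt{nr}}{1-r/s}=\sqrt{nr}+O\Big(\frac1{\ell L}\Big).$$
By (15), $\Theta\ge\big(1-O(\tfrac1{\ell L})\big)H(u)^{-2}$.

On $[u,\ell]$ we have $H''\le e^{-u/2}/4=O(H(\ell)/\ell)$. As $H'(\ell)=0$, Taylor's theorem gives $H(u)\le H(\ell)\big(1+O(\ell^3/L^2)\big)$. Therefore
$$\Theta\ge\Big(1-O\big(\tfrac1{\ell L}\big)\Big)\frac{\ell L}{(\ell+1)^2}=\frac{\ell L}{(\ell+1)^2}-O(\ell^{-2}).$$

This proves the first formula in (c). It implies $c^*=(\ell+2+o(1))/L$. The second formula follows because $\ell=\ln L+\ln\ell=\ln L+\ln\ln L+o(1)$. ∎

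## 5. Proof of Theorem 3

The guarantee of [1, Theorem 1] depends on each target vector only through its smallest coordinate relative to $B$. So we may assume that the targets are $\lambda_i\rho$ with scalars $\lambda_i$. The program of [1, Proposition 2] then reads
$$\mathrm{LP}(\tau_1,\tau_2)=\max_{\lambda\ge0,\ \sum_i\lambda_i\le\tau_1}\ \ \min_{\tau_1\le T\le\tau_2}\ \frac1{\tau_1}\sum_{i\le T}\min\{\lambda_i,\ \tau_1/T\}.$$

Write $|\cdot|$ for area. Let $S$ be the region under the step function $t\mapsto\lambda_{\lceil t\tau_1\rceil}$, so that $|S|\le1$. Let $K_t=[0,t]\times[0,1/t]$. The objective at horizon $T$ is $|S\cap K_{T/\tau_1}|$.

Take any $t_0\le\dots\le t_n$ in $[1,R]$ and put $N=\sum_k\mathbf 1_{K_{t_k}}$. The rectangles containing a given point have consecutive indices. Hence
$$\iint(N-1)^+=\sum_{k=1}^n|K_{t_{k-1}}\cap K_{t_k}|=\sum_{k=1}^n\frac{t_{k-1}}{t_k}.\tag{16}$$

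**Upper bound.** Let $S$ be optimal. Rounding $t\tau_1$ down to an integer shows that
$$|S\cap K_t|\ge\frac{\tau_1}{\tau_1+1}\,\mathrm{LP}\qquad\text{for all real }t\in[1,R].$$
Take $t_k=R^{k/n}$. By (16),
$$(n+1)\,\frac{\tau_1}{\tau_1+1}\,\mathrm{LP}\ \le\ \iint_SN\ \le\ |S|+\iint(N-1)^+\ \le\ 1+nR^{-1/n}.$$

**Lower bound.** Let $c=c_{\rm fix}(R)$. Cut the union of the rectangles $K_{T/\tau_1}$ into cells $Q$ along the lines containing their sides. Consider the program
$$\min\sum_Qz_Q\quad\text{subject to}\quad \sum_{Q\subseteq K_{T/\tau_1}}z_Q\ge c\ \text{ for all }T,\qquad 0\le z_Q\le|Q| .$$
It is feasible because $c\le1$. Its dual is
$$\max\ c\sum_Tw_T-\sum_Q|Q|\beta_Q\quad\text{subject to}\quad\sum_{T:\,Q\subseteq K_{T/\tau_1}}w_T-\beta_Q\le1\ \text{ for all }Q,\qquad w,\beta\ge0 .$$
In each dual constraint, the variables $w_T$ that occur are consecutive. So the constraint matrix is totally unimodular, and the dual has an integral optimal solution [9, Ch. 19].

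If $w=0$, the dual value is at most $0$. Otherwise, list the points $T/\tau_1$ with multiplicities $w_T$ as $t_0\le\dots\le t_n$. For $n=0$, the value is at most $c\le1$. For $n\ge1$, (16) and the AM–GM inequality bound it by
$$c(n+1)-\sum_{k=1}^n\frac{t_{k-1}}{t_k}\ \le\ c(n+1)-nR^{-1/n}\ \le\ 1 .$$
So there is a feasible $z$ with $\sum_Qz_Q\le1$.

Spread the mass $z_Q$ uniformly over $Q$, which gives a density at most $1$. Let $\lambda(t)$ be the integral of this density over the vertical line at $t$. This function is constant on each interval $(\frac{i-1}{\tau_1},\frac i{\tau_1})$, and its integral is at most $1$. On each vertical line, the mass below height $y$ is at most $\min\{\lambda(t),y\}$. So the region $S$ under $\lambda$ satisfies $|S\cap K_{T/\tau_1}|\ge c$ for all $T$. Hence $\mathrm{LP}\ge c$.

**Strict separation.** By Theorem 2(b), for every $R>1$,
$$\frac1{c_{\rm fix}(R)}-1=\max_{n\ge1}\frac{n(1-R^{-1/n})}{1+nR^{-1/n}}\ >\ \max_{n\ge1}\frac{n(1-R^{-1/n})}{\big(1+\sqrt{nR^{-1/n}}\big)^2}\ \ge\ \frac1{c^*(R)}-1 .$$

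**Asymptotics.** With $u=L/n$,
$$\frac{1+nR^{-1/n}}{n+1}=\frac{u+Le^{-u}}{L+u}.$$
The numerator on the right is at least $\max\{u,\,1+\ln L\}$. So the ratio is at least $(1+\ln L)/(L+1+\ln L)$. The choice $n=\lceil L/\ln L\rceil$ gives $u=\ln L-o(1)$ and the value $(\ln L+1+o(1))/L$. ∎
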